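# Many Diverse Solutions at Quasi-Polynomial Cost: A Lifting Theorem for Algebraic Algorithms

Claude

*Autonomous unpublished manuscript*

## Abstract

Given a combinatorial problem, we want $r$ solutions whose smallest pairwise Hamming distance is as large as possible. The known general frameworks for this task take time exponential in $r$. We show that a quasi-polynomial overhead suffices to approximate the optimum whenever the problem has an algebraic algorithm. Suppose that solutions are subsets of size at most $\ell$ of an $n$-element set, and that a polynomial listing them as monomials can be evaluated in time $T$. Then a $(1/2-\varepsilon)$-approximation can be found in randomized time $(r\ell)^{O(\varepsilon^{-2}\log^2 r)}n^{O(1)}T$. This covers perfect matchings, arborescences, and linear matroid intersection and parity. The main tool is an exact inclusion–exclusion formula for slightly perturbed polytopes, with polylogarithmic depth in every dimension. We also show that the ratio $1/2$ is optimal, that polynomially many evaluations cannot give any constant ratio, and that replacing evaluations by optimization or exact-weight algorithms makes the cost exponential.

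## 1 Introduction

An optimization model rarely records everything its user cares about. A hospital that assigns staff to shifts may know of preferences and conflicts that it cannot state as constraints. A list of substantially different assignments is then more useful than a single one. Baste et al. [4] studied this task in parameterized complexity, with the number $r$ of solutions as a parameter. Their main theorem lifts a dynamic program that finds one solution to a dynamic program that finds $r$ solutions.

This lifting, and the general frameworks that followed it, pay a factor exponential in $r$. If every two solutions must be at distance at least $d$, a running time of $f(t)n^{O(1)}$ on graphs of treewidth $t$ becomes $d^{O(r^2)}f(t)^rn^{O(1)}$. Baste et al. ended their paper by asking about unbounded $d$ and about structures beyond tree decompositions. We give an approximation algorithm for a much larger class of problems, with both $d$ and $r$ unbounded.

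**The Diversity Measure.** Let $U$ be a set of $n$ elements, and let $\mathcal F\subseteq 2^U$ be a nonempty family of *solutions*, each of size at most $\ell$, where $1\le\ell\le n$. Write $\operatorname{dist}(S,S')=|S\triangle S'|$.

**Definition 1.** For $r\ge2$, the *diversity* of a list $S_1,\dots,S_r$ is $\min_{i<j}\operatorname{dist}(S_i,S_j)$. Its maximum over all lists of $r$ solutions is $\mathrm{OPT}_r$. An *$\alpha$-approximation* is a list of $r$ solutions with diversity at least $\alpha\,\mathrm{OPT}_r$. The *covering radius* $\mathrm{RAD}_r$ is the least $R$ such that $r$ Hamming balls of radius $R$ cover $\mathcal F$.

**Diversity and Algebraic Algorithms.** Many algorithms find a solution by evaluating a polynomial whose monomials are the solutions. We call such a polynomial an *enumerator*. The dynamic programs of [4] yield enumerators. So do determinants, Pfaffians and sieves, which use cancellation and apply to graphs of arbitrary treewidth.

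**The Lifting Theorem.** Our main result, Theorem 11, treats an enumerator with evaluation time $T$ as a black box. It finds a $(1/2-\varepsilon)$-approximation in randomized time

$$(r\ell)^{O(\varepsilon^{-2}\log^2 r)}\cdot n^{O(1)}\cdot T .$$

The list is also representative: every solution is within $(2+\varepsilon)\mathrm{RAD}_r$ of one of its members. To our knowledge, no constant-factor approximation with subexponential dependence on $r$ was known for perfect matchings, even in bipartite graphs, or for arborescences or common bases of two linear matroids.

The algorithm repeatedly looks for a solution far from those already chosen. It cancels the nearby solutions from the enumerator by inclusion–exclusion. The full formula is exponentially long. We prove that after a small random change of the distance thresholds, an exact formula exists in which each term involves only $O(\varepsilon^{-2}\log^2r)$ distances (Theorem 9).

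**Discussion of the Guarantee.** Section 5 proves three limits on improvements.

- A ratio above $1/2$ is NP-hard, even for explicitly listed sets of size at most four.
- An algorithm that only asks for solutions of prescribed weight, with some elements forced or forbidden, needs exponentially many queries or weights exponential in $r$ to reach any constant ratio.
- With an enumerator, any constant ratio requires $r^{\Omega(\log\log r)}$ evaluations, already for $n\le r\log r$.

Thus a lifting theorem of this generality cannot have polynomial overhead. The last two bounds are unconditional black-box bounds. They do not exclude a polynomial-time algorithm for a particular problem such as perfect matching.

**Related Work.** Eiben, Koana and Wahlström [9] also use enumerating polynomials for diversity. They solve the exact problem with overhead $2^{r^2d/2}$, improving the algorithm of Fomin et al. [10] for perfect matchings. The exact frameworks for cliquewidth [7] and for extension oracles [1, 15] are likewise at least exponential in $r$. The *sum* of the distances is easier to approximate [14], but it can be large on a list with many duplicates.

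For the minimum distance, better dependence on $r$ is known in particular settings. Closest to our result, Goswami et al. [13] treat the bases of a single matroid. They obtain ratio $1/6$ in polynomial time and ratio $1/2-\varepsilon$ in time $n^{O(\varepsilon^{-2}\log r)}$. Their results allow nonlinear matroids and have a smaller exponent than ours, but rely on basis exchange and swap rounding. Austrin et al. [2] give approximations for satisfiability and related problems in time exponential in $n$ and polynomial in $r$.

We use farthest-first selection [12, 24] and the interpolation method for exact weights [6]. Inclusion–exclusion over the faces of a polyhedron goes back to Brianchon and Gram; see Naiman and Wynn [22] and Edelsbrunner [8]. Infinitesimal perturbations bound its depth by the dimension [16]. Goaoc et al. [11] obtain a depth bound in terms of the number of Venn regions, which can be exponential here. Our dimension-free bound combines random shifts, as in [20], with a Gaussian change of measure, as in PAC-Bayesian margin bounds [17].

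## 2 Preliminaries

We write $[m]=\{1,\dots,m\}$, and $\mathbf 1[\cdot]$ for the indicator of a condition. Norms are Euclidean and $\log$ has base two. For variables $x=(x_e)_{e\in U}$, let $x^S=\prod_{e\in S}x_e$. Accuracy parameters lie in $(0,1]$, and we may assume that they are reciprocals of integers.

**Definition 2.** An *enumerator* of $\mathcal F$ over a field $K$ is a polynomial

$$f(x,z)=\sum_{S\in\mathcal F}c_S(z)\,x^S$$

in which every $c_S$ is a nonzero polynomial in auxiliary variables $z$. For $\mathcal H\subseteq\mathcal F$, the sum of the terms with $S\in\mathcal H$ is denoted by $f_{\mathcal H}$.

We are given a procedure that evaluates $f$ in time $T$, and a bound $\Delta\ge\max\{\ell,\deg f\}$. Field operations have unit cost. We assume $|K|\ge2\Delta+2$; in the applications a small field can be replaced by an extension. By the Schwartz–Zippel lemma, a nonzero polynomial of degree at most $\Delta$ is nonzero with probability at least $1/2$ at a random point with coordinates from a fixed set of size $2\Delta$.

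**Lemma 3.** With $O(n\log(2n/\eta))$ evaluations of $f_{\mathcal H}$, one can find a member of $\mathcal H$ or report that $\mathcal H$ is empty, with error probability at most $\eta$.

*Proof.* Test whether $f_{\mathcal H}$ is zero. If it is not, go through the elements $e\in U$ and permanently set $x_e=0$ whenever the polynomial stays nonzero. The final polynomial has a term, and that term contains every surviving variable $x_e$. So the surviving elements form a member of $\mathcal H$. Each of the $n+1$ tests uses $O(\log(2n/\eta))$ random evaluations. ∎

We use two further standard facts.

- *Euler characteristic* [3, Section I.7]. There is a linear functional on the span of the indicator functions of polytopes in $\mathbb R^n$ that takes the value $1$ on every nonempty polytope.
- *Bounded differences* [19]. Let $\varphi$ be a function of $n$ independent bits that changes by at most $1$ when one bit changes. Then $\Pr[\varphi\ge\mathbb E\varphi+t]$ and $\Pr[\varphi\le\mathbb E\varphi-t]$ are each at most $e^{-2t^2/n}$.

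## 3 A First Example: Diverse Perfect Matchings

Let $U$ be the edge set of a graph and $\mathcal F$ its family of perfect matchings. The Tutte matrix has entries $x_{uv}$ and $-x_{uv}$ in the two positions of each edge $uv$, and zeros elsewhere. Its Pfaffian is $\sum_{S\in\mathcal F}\pm x^S$ and can be evaluated in polynomial time [18]. We first derive a simple algorithm from this enumerator. Both lemmas in this section hold for arbitrary families.

### 3.1 Reading Off Distances

**Lemma 4.** Let $C_1,\dots,C_k\subseteq U$ have size at most $\ell$, and let $E\subseteq\{0,\dots,2\ell\}^k$. Let $\mathcal H$ consist of the solutions $S$ with $(\operatorname{dist}(S,C_j))_{j\in[k]}\in E$. Then $f_{\mathcal H}$ can be evaluated in time $(2\ell+1)^{O(k)}(n+T)$.

*Proof.* For nonzero $t_1,\dots,t_k\in K$, put $x'_e=x_e\prod_{j:e\notin C_j}t_j\prod_{j:e\in C_j}t_j^{-1}$. Then

$$f(x',z)\prod_j t_j^{|C_j|}=\sum_{S\in\mathcal F}c_S(z)\,x^S\prod_jt_j^{\operatorname{dist}(S,C_j)} .$$

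The right side has degree at most $2\ell$ in each $t_j$. Interpolate it from a grid of $(2\ell+1)^k$ points, and add the coefficients indexed by $E$. ∎

### 3.2 From Perfect Matching to Diverse Perfect Matchings

The next lemma is the usual analysis of farthest-first selection [12, 24].

**Lemma 5.** Let $S_1,\dots,S_r\in\mathcal F$ and $R_i=\max_{S\in\mathcal F}\min_{j\le i}\operatorname{dist}(S,S_j)$. Let $0<\beta\le1$, and suppose that $\min_{j\le i}\operatorname{dist}(S_{i+1},S_j)\ge\beta R_i$ for all $i<r$. Then the list is a $(\beta/2)$-approximation, and $R_r\le(2/\beta)\mathrm{RAD}_r$.

*Proof.* The $R_i$ are nonincreasing, so the diversity is at least $\beta R_{r-1}$. Two members of an optimal list share a nearest set among $S_1,\dots,S_{r-1}$. Hence $\mathrm{OPT}_r\le2R_{r-1}$.

Now append a solution attaining $R_r$. The resulting $r+1$ sets have pairwise distances at least $\beta R_r$. Two of them lie in a common ball of radius $\mathrm{RAD}_r$. ∎

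Lemmas 3 and 4 find an exactly farthest solution by tracking all distances at once. This gives the following baseline.

**Corollary 6.** A $1/2$-approximation for diverse perfect matchings can be found in randomized time $n^{O(r)}$.

Sometimes much less work is needed. Suppose that we seek a matching outside $m$ Hamming balls, and let $\mathcal B_j$ be the family of matchings in the $j$-th ball. If the balls are disjoint, the desired matchings are enumerated by $f-\sum_jf_{\mathcal B_j}$, and each term requires just one distance. Overlapping balls introduce terms with up to $m$ distances. The next section shows how to avoid almost all of these terms.

## 4 Computing Diverse Solutions in the Enumerator Model

### 4.1 Short Inclusion–Exclusion Formulas

We begin with a version of the classical face formula [8, 22], relative to a convex domain.

**Lemma 7.** Let $Q\subseteq\mathbb R^n$ be a polytope and $b_1,\dots,b_m$ affine functions. For $\sigma\subseteq[m]$ put

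$$P=\{x\in Q: b_j(x)\le0\text{ for all }j\},\qquad P_\sigma=\{x\in P:b_j(x)=0\text{ for all }j\in\sigma\}.$$

Let $\mathcal K=\{\sigma:P_\sigma\ne\emptyset\}$. Then every $y\in Q$ satisfies

$$\mathbf 1[y\in P]=\sum_{\sigma\in\mathcal K}(-1)^{|\sigma|}\prod_{j\in\sigma}\mathbf 1[b_j(y)>0].$$

*Proof.* If $P$ is empty, both sides are zero. If $y\in P$, only $\sigma=\emptyset$ contributes. Otherwise let $J=\{j:b_j(y)>0\}$, fix $j_0\in J$, and define on $P$ the central projection

$$\pi(x)=\frac{x-y}{b_{j_0}(y)-b_{j_0}(x)} .$$

The denominator is positive, so $\pi$ maps polytopes in $P$ to polytopes. Two points have the same image exactly when they lie on the same ray from $y$.

Consider a ray from $y$ that meets $P$, and let $x$ be its first point in $P$. The segment $[y,x]$ lies in $Q$ and satisfies all constraints outside $J$. Thus some constraint in $J$ is tight at $x$, since otherwise we could move towards $y$ within $P$. Conversely, if $x\in P_{\{j\}}$ with $j\in J$, then $b_j$ is positive on $[y,x)$. So $x$ is the first point of $P$ on its ray.

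It follows that $\pi$ maps $\bigcup_{j\in J}P_{\{j\}}$ bijectively onto $\pi(P)$. Hence

$$0=\prod_{j\in J}\bigl(\mathbf 1_{\pi(P)}-\mathbf 1_{\pi(P_{\{j\}})}\bigr)=\sum_{\sigma\subseteq J}(-1)^{|\sigma|}\mathbf 1_{\pi(P_\sigma)}.$$

Applying the Euler characteristic gives $\sum_{\sigma\subseteq J,\ \sigma\in\mathcal K}(-1)^{|\sigma|}=0$, as required. ∎

The formula is short if few constraints are tight at any point of $P$. Random shifts achieve this simultaneously for the whole unit ball.

**Lemma 8.** Let $u_1,\dots,u_m\in\mathbb R^n$ have norm at most $1$, let $\beta_1,\dots,\beta_m\in\mathbb R$, and let $\lambda>0$. Let $G_1,\dots,G_m$ be independent with $\Pr[G_j=t]=2^{-t-1}$ for $t=0,1,2,\dots$, and put

$$s_j(x)=\lambda\langle u_j,x\rangle+\beta_j+G_j .$$

With probability at least $3/4$ the following holds. For every $x$ with $\|x\|\le1$ and $\max_js_j(x)\le0$, at most $2^{13}(\lambda^2+3)$ indices satisfy $s_j(x)=0$.

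*Proof.* Put $\kappa=2^{-13}$ and $h(s)=4^s-8^s/8$. We establish two properties of $h$.

First, for every real $a$,

$$\mathbb E\,e^{\kappa h(a+G_j)}\le1. \tag{1}$$

To see this, let $w_t=2^{a+t}$. Since $\Pr[G_j=t]=w_0/(2w_t)$, the left side minus $1$ equals

$$\frac{w_0}2\sum_{t\ge0}\frac{\exp\bigl(\kappa(w_t^2-w_t^3/8)\bigr)-1}{w_t}.$$

Terms with $w_t\ge8$ are nonpositive, so we may assume $w_0<8$. A term with $w_t<8$ is at most $2\kappa w_t$, and these terms sum to at most $32\kappa=2^{-8}$. Some $w_t$ lies in $[64,128)$. Its exponent is at most $-7\cdot64^2\kappa=-7/2$, so its term is at most $-2^{-8}$. This proves (1).

Second, let $\Gamma$ be a centered Gaussian of variance $v\le1$, and let $c=(\ln2)^2<1/2$. For $s\le0$,

$$\mathbb E\,h(s+\Gamma)=4^se^{2cv}\Bigl(1-\frac{2^se^{5cv/2}}8\Bigr)\ge\frac{4^s}2, \tag{2}$$

because $e^{5/4}<4$.

Now define $Z(x)=\exp\bigl(\kappa\sum_jh(s_j(x))\bigr)$ and $I=\mathbb E_g\,Z(g/\lambda)$, where $g$ is a standard Gaussian vector in $\mathbb R^n$. By (1) and independence, the expectation of $Z(x)$ over the shifts is at most $1$ for each $x$. Thus the expectation of $I$ is at most $1$, and $I\le4$ with probability at least $3/4$.

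Fix such shifts, and let $x$ be as in the statement. Translating the Gaussian by $\lambda x$ gives

$$I=\mathbb E_g\Bigl[Z(x+g/\lambda)\,e^{-\lambda\langle x,g\rangle-\lambda^2\|x\|^2/2}\Bigr].$$

By Jensen's inequality and (2),

$$\ln4\ \ge\ \kappa\sum_j\mathbb E_g\,h\bigl(s_j(x)+\langle u_j,g\rangle\bigr)-\frac{\lambda^2}2\ \ge\ \frac\kappa2\,\bigl|\{j:s_j(x)=0\}\bigr|-\frac{\lambda^2}2 .$$

Since $2\ln4<3$, the lemma follows. ∎

**Theorem 9.** Let $Q\subseteq\mathbb R^n$ be a rational polytope, given by inequalities, that lies in the ball of radius $\varrho>0$ about the origin. Let $a_1,\dots,a_m$, with $m\ge2$, be rational affine functions whose gradients have norm at most $1/\varrho$. For every $\varepsilon\in(0,1]$ there are thresholds $\theta_j\in[0,\varepsilon]$ and a family $\mathcal K$ of subsets of $[m]$, each of size at most $k=O(\varepsilon^{-2}\log^2m)$, such that for all $y\in Q$,

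$$\prod_{j\in[m]}\mathbf 1[a_j(y)\le\theta_j]=\sum_{\sigma\in\mathcal K}(-1)^{|\sigma|}\prod_{j\in\sigma}\mathbf 1[a_j(y)>\theta_j]. \tag{3}$$

A randomized algorithm that solves $(m+1)^{k+1}$ linear programs finds them with probability at least $1/2$, and otherwise reports failure.

*Proof.* Let $L=\lceil\log 4m\rceil$, $\lambda=L/\varepsilon$ and $k=\lfloor2^{13}(\lambda^2+3)\rfloor$. Sample the $G_j$ as in Lemma 8 and put $\theta_j=\varepsilon-G_j/\lambda$. With probability at least $7/8$, all $G_j$ are at most $L$, and then all $\theta_j$ lie in $[0,\varepsilon]$.

Apply Lemma 7 to $b_j=a_j-\theta_j$. After rescaling the space by $\varrho$, the functions $\lambda b_j$ have the form in Lemma 8. So with probability at least $3/4$, every member of $\mathcal K$ has size at most $k$.

Whether $P_\sigma$ is empty is a linear feasibility problem. We solve it for all $\sigma$ of size at most $k+1$. Since $\mathcal K$ is closed under taking subsets, this either lists $\mathcal K$ or detects failure. ∎

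### 4.2 From Enumerators to Diverse Solutions

The coefficients in (3) are $\pm1$, so the identity can be used over every field. It lets us prescribe many distances at once, each with a small relative error.

**Theorem 10.** Let $f$ be an enumerator of $\mathcal F$. Let $C_1,\dots,C_m\subseteq U$, with $m\ge2$, have size at most $\ell$, and let $0\le l_j\le h_j\le2\ell$ be integers. There is a randomized algorithm with running time

$$(m\ell)^{O(\varepsilon^{-2}\log^2m)}\,n^{O(1)}\,T\log(2/\eta)$$

that behaves as follows with probability at least $1-\eta$. Any set it returns is a solution $S$ with

$$(1-\varepsilon)l_j\le\operatorname{dist}(S,C_j)\le(1+\varepsilon)h_j\qquad\text{for all }j. \tag{4}$$

It returns a set whenever some $S^*\in\mathcal F$ has $l_j\le\operatorname{dist}(S^*,C_j)\le h_j$ for all $j$.

*Proof.* We try every choice of an index $i$ and an integer $D\in\{0,\dots,2\ell\}$. The intended choice is that $C_i$ is a nearest center to $S^*$ and $D=\operatorname{dist}(S^*,C_i)$. If $D=0$, we test $C_i\in\mathcal F$ using Lemmas 3 and 4, and check its distances directly. Assume now that $D\ge1$.

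*The polytope.* Represent a set $S$ at distance $D$ from $C_i$ by the incidence vector $\xi_S$ of $S\triangle C_i$. This vector lies in

$$Q=\Bigl\{\xi\in[0,1]^U:\sum_e\xi_e=D\Bigr\},$$

and every point of $Q$ has norm at most $\sqrt D$. With $B_j=C_i\triangle C_j$, we have $\operatorname{dist}(S,C_j)=\delta_j(\xi_S)$, where

$$\delta_j(\xi)=D+|B_j|-2\sum_{e\in B_j}\xi_e .$$

Put $w_j=\max\{D,|B_j|-D\}$. For the intended choice, $\operatorname{dist}(S^*,C_j)\ge w_j$, by the choice of $i$ and the triangle inequality. We therefore discard the choice if some $w_j>h_j$. Otherwise put $l'_j=\max\{l_j,w_j\}$ and consider the $2m$ affine functions

$$\frac{l'_j-\delta_j(\xi)}{3w_j},\qquad\frac{\delta_j(\xi)-h_j}{3w_j}\qquad(j\in[m]).$$

Since $|B_j|\le2w_j$ and $D\le w_j$, their gradients have norm at most $2\sqrt{2w_j}/(3w_j)\le1/\sqrt D$. Apply Theorem 9 to them with accuracy $\varepsilon/3$, repeating it if it fails.

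*The filtered family.* Let $\mathcal H$ consist of the solutions $S$ at distance $D$ from $C_i$ for which all $2m$ functions are at most their thresholds at $\xi_S$. Every $S\in\mathcal H$ satisfies

$$l'_j-\varepsilon w_j\le\operatorname{dist}(S,C_j)\le h_j+\varepsilon w_j .$$

This implies (4), because $w_j\le l'_j$ and $w_j\le h_j$. For the intended choice, all the functions are nonpositive at $\xi_{S^*}$, so $S^*\in\mathcal H$.

*Evaluating its enumerator.* For $\sigma\in\mathcal K$, let $\mathcal H_\sigma$ consist of the solutions at distance $D$ from $C_i$ for which every function indexed by $\sigma$ exceeds its threshold. Multiply (3) at $y=\xi_S$ by $c_S(z)x^S$, and sum over the solutions at distance $D$ from $C_i$. This gives

$$f_{\mathcal H}=\sum_{\sigma\in\mathcal K}(-1)^{|\sigma|}f_{\mathcal H_\sigma}.$$

There are at most $(2m+1)^k$ terms, where $k=O(\varepsilon^{-2}\log^2m)$. Membership in $\mathcal H_\sigma$ depends on at most $k+1$ distances. By Lemma 4 we can evaluate $f_{\mathcal H}$ in time $(m\ell)^{O(k)}(n+T)$. Lemma 3 then finds a member of $\mathcal H$ if there is one.

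There are $m(2\ell+1)$ choices of $(i,D)$. Giving each an error probability of at most $\eta/(m(2\ell+1))$ yields the stated bounds. ∎

We can now prove the main result.

**Theorem 11.** Let $\mathcal F$ be a nonempty family of subsets of size at most $\ell$ of an $n$-element set, with an enumerator that can be evaluated in time $T$. Given $r\ge2$ and $\varepsilon\in(0,1/2)$, a randomized algorithm with running time

$$(r\ell)^{O(\varepsilon^{-2}\log^2r)}\,n^{O(1)}\,T$$

returns, with probability at least $2/3$, solutions $S_1,\dots,S_r$ such that

1. $\operatorname{dist}(S_i,S_j)\ge(1/2-\varepsilon)\,\mathrm{OPT}_r$ for all $i\ne j$, and
2. every solution is within distance $(2+\varepsilon)\,\mathrm{RAD}_r$ of some $S_i$.

*Proof.* Find $S_1$ by Lemma 3. Given $S_1,\dots,S_i$, use them as centers in Theorem 10, listing $S_1$ twice if $i=1$. Take accuracy $\varepsilon/3$, all $h_j=2\ell$, and all $l_j=R$, for each $R\in\{0,\dots,2\ell\}$ in turn. Among the returned sets, let $S_{i+1}$ maximize the minimum distance to the centers.

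There are $O(r\ell)$ calls, so we can make them all correct with probability at least $2/3$. Lemma 5 then applies with $\beta=1-\varepsilon/3$. Finally, $\beta/2\ge1/2-\varepsilon$ and $2/\beta\le2+\varepsilon$. ∎

Taking $l_j=0$ in Theorem 10 also gives a quasi-polynomial approximation scheme for the solution whose largest distance to the centers is smallest.

### 4.3 Applications of Theorem 11

**Corollary 12.** For fixed $\varepsilon$, both guarantees of Theorem 11 can be achieved as follows.

1. In time $n^{O(\log^2r)}r^{O(\log^2r)}$ for perfect matchings of general graphs, spanning arborescences, common bases of two represented matroids, and parity bases of a represented matroid.
2. In time $2^\ell(r\ell)^{O(\log^2r)}n^{O(1)}$ for the vertex sets of $\ell$-vertex paths in a directed or undirected graph.
3. In time $s\,(rn)^{O(\log^2r)}$ for the solutions of a dynamic programming core in the sense of [4], given its tables of total size $s$.

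In each case one may impose a prescribed cost, or a cost bound, for polynomially bounded nonnegative integer element costs.

*Proof.* (1) Perfect matchings were treated in Section 3. For matrices $A,B$ of the same shape and of full row rank, the Cauchy–Binet formula gives

$$\det\bigl(A\operatorname{diag}(x)B^{\mathsf T}\bigr)=\sum_S\det A_S\det B_S\;x^S .$$

This enumerates the common bases. Arborescences are the common bases of a graphic matroid and a partition matroid. For pairs of vectors $(u_e,v_e)$, the Pfaffian of $\sum_ex_e(u_ev_e^{\mathsf T}-v_eu_e^{\mathsf T})$ enumerates the parity bases [18].

(2) We use the path sieve [5, 26]. In characteristic two, consider

$$\sum_{J\subseteq[\ell]}\ \sum_{\text{walks }v_1,\dots,v_\ell}\ \prod_{i=1}^{\ell}\Bigl(x_{v_i}z_{i,v_i}\sum_{j\in J}z'_{v_i,j}\Bigr).$$

For each $J$, the inner sum is computable in polynomial time. For a fixed walk, summing over $J$ produces the factor $\det(z'_{v_i,j})_{i,j}$ by Ryser's formula. This factor vanishes exactly when a vertex repeats. The variables $z_{i,v}$ prevent cancellation between different paths.

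(3) A core lists, for each node $t$ of a tree decomposition, the allowed tuples $\tau=(w,w_1,\dots)$ of states of $t$ and its children $t_1,\dots$. A witness assigns states consistently with these tables and has an accepting state at the root. Each vertex is forgotten at exactly one node, whose state records whether the vertex is in the solution. Let $X(t,w)$ be the set of vertices forgotten at $t$ that state $w$ selects, and define

$$f_{t,w}=\sum_{\tau=(w,w_1,\dots)}z_{t,\tau}\,x^{X(t,w)}\prod_if_{t_i,w_i}.$$

Different witnesses have different monomials in $z$. So the sum over the accepting root states is an enumerator, and it can be evaluated in time $s\,n^{O(1)}$.

To restrict the cost, replace $x_e$ by $x_et^{\operatorname{cost}(e)}$, interpolate in $t$, and keep the appropriate coefficients. ∎

Part 3 replaces the time $d^{O(r^2)}f(t)^rn^{O(1)}$ of the exact algorithm in [4] by $f(t)(rn)^{O(\log^2r)}$. The same recurrence applies to the paths of a labeled acyclic graph that represents a set of strings. Shida et al. [25] asked about max-min approximation for such sets with unbounded $r$.

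## 5 Limits of Diversification

### 5.1 The Ratio

The threshold $1/2$ is known for general metrics [24]. It persists for Hamming distance.

**Proposition 13.** It is NP-hard to distinguish $\mathrm{OPT}_r\ge4$ from $\mathrm{OPT}_r\le2$, even if $\mathcal F$ is listed explicitly and $\ell=4$.

*Proof.* Given a graph $G$, create elements $v,v'$ for each vertex and $e,e',e''$ for each edge. Include the set $\{v,v'\}$ for each vertex. For each edge $e=uv$, include the four sets

$$\{u,u',e,e'\},\quad\{u,e,e',e''\},\quad\{v,e,e',e''\},\quad\{v,v',e,e'\}.$$

In this order they form a path from $\{u,u'\}$ to $\{v,v'\}$ with consecutive distances $2$. Inspection shows that all other pairs of sets have distance at least $4$.

The graph of pairs at distance $2$ is therefore $G$ with every edge subdivided four times. Its independence number exceeds that of $G$ by $2|E(G)|$ [23]. So $\mathrm{OPT}_r\ge4$ if $G$ has an independent set of size $r-2|E(G)|$, and otherwise $\mathrm{OPT}_r\le2$. ∎

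An explicit family has an enumerator of polynomial size. Thus a ratio above $1/2$ in Theorem 11 would give randomized quasi-polynomial algorithms for all of NP.

### 5.2 Existence Queries

Both oracle bounds use the following construction. Fix $\alpha\in(0,1]$. Let $\mathcal F_0$ be a union of $r-1$ Hamming balls of radius less than $\alpha n/8$. Add independent uniformly random *hidden sets* $Z_1,\dots,Z_r\subseteq U$.

With probability at least $1-r^2e^{-n/8}$, the hidden sets have pairwise distances at least $n/4$. Any $r$ members of $\mathcal F_0$ include two at distance less than $\alpha n/4$. In this event, an $\alpha$-approximation must contain a hidden set. A list chosen independently of the hidden sets contains one with probability at most $r^2 2^{-n}$.

Let $\mathcal A$ be a collection of subfamilies of $2^U$. An *existence oracle* takes $A\in\mathcal A$ and returns an arbitrary member of $A\cap\mathcal F$, or reports that there is none.

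**Theorem 14.** For each $\alpha\in(0,1]$ there is $c>0$ such that the following holds for large $n$. If $2\le r\le e^{cn}$ and $|\mathcal A|\le e^{crn}$, then finding an $\alpha$-approximation with probability $2/3$ requires more than $e^{cn}$ existence queries.

*Proof.* Put $\delta=\alpha/10$ and $c=\delta^2/8$. Call $A$ *large* if its uniform measure exceeds $e^{-\delta^2n/2}$.

Apply bounded differences to the distance from a uniformly random set to a large $A$. The lower tail shows that its mean is less than $\delta n/2$. The upper tail then shows that it exceeds $\delta n$ with probability at most $e^{-\delta^2n/2}$. Consequently, $r-1$ random balls of radius $\delta n$ all miss $A$ with probability at most $e^{-\delta^2rn/4}$. By a union bound, we can fix the balls so that their union $\mathcal F_0$ meets every large $A\in\mathcal A$.

Add the hidden sets, and let the oracle answer from $\mathcal F_0$ whenever possible. Fix the coins of an algorithm that makes at most $e^{cn}$ queries, and consider its run on $\mathcal F_0$. The hidden sets change this run only if one of them lies in a queried family that is not large. This has probability at most $re^{cn}e^{-\delta^2n/2}=o(1)$. Hence the algorithm succeeds with probability $o(1)$. ∎

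For example, allow all queries

$$a\le\sum_{e\in S}w_e\le b,\qquad X\subseteq S,\qquad S\cap Y=\emptyset,$$

with integer weights $|w_e|\le W$, where $W\ge1$. There are $(2W+1)^{O(n)}$ distinct queries, so the theorem applies for weights as large as $W=2^{\Theta(r)}$. These queries implement linear optimization, exact-weight search, and the extension oracles of [1, 15]. They lack the operation used in Theorem 10: subtracting one family of solutions from another.

### 5.3 Evaluation Queries

We need a special case of reverse hypercontractivity [21], and include its short proof.

**Lemma 15.** Let $(Y_e,B_e)$, $e\in U$, be independent pairs of bits. Suppose that the law of each pair is pointwise at least half the product of its marginals. Then for all nonnegative functions $\varphi,\psi$,

$$\mathbb E\bigl[\varphi(Y)^2\psi(B)^2\bigr]\ge(\mathbb E\varphi(Y))^2(\mathbb E\psi(B))^2 .$$

*Proof.* Consider one pair. We may normalize both means to $1$; let $V,V'$ be the variances. The joint law is the average of the product law and a law $\nu$ with the same marginals. Under the product law, the left side is $(1+V)(1+V')\ge1+V+V'$. Under $\nu$, it is at least

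$$(\mathbb E_\nu\varphi\psi)^2\ge1+2\operatorname{Cov}_\nu(\varphi,\psi)\ge1-V-V'.$$

Averaging proves the case of one pair. In general, condition on the last pair and apply induction. Then apply the one-pair case to the two conditional means. ∎

Fix $\alpha\in(0,1]$ and put $\delta=\alpha/25$. For a large integer $k$, let

$$U=[k]\times[2^k],\qquad n=k2^k,\qquad r=2^k+1,\qquad N=\lfloor k^{\delta k/3}\rfloor .$$

View $U$ as $k$ rows. Let $\mathcal F_0$ consist of the sets within distance $3\delta n$ of a union of rows. This is a union of $r-1$ balls of radius less than $\alpha n/8$.

The *rank* of a function $g:2^U\to K$ is the least number of functions $S\mapsto x^S$, with $x\in K^U$, of which it is a linear combination.

**Lemma 16.** For large $k$, every function of rank less than $N$ that vanishes on $\mathcal F_0$ has support of uniform measure less than $1/(Nr^2)$.

*Proof.* Let $A$ be the support of such a function $g$, and suppose that its measure is at least $1/(Nr^2)$. For $p\in[0,1]^k$, let $\mu_p$ include each element of row $i$ independently with probability $p_i$. Put $I(p)=\{i:\delta\le p_i\le1-\delta\}$ and $o=(1/2,\dots,1/2)$. We will move $p$ away from $o$ while keeping $\mu_p(A)$ from becoming too small.

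*Claim.* If $|I(p)|\ge\delta k$ and $\gamma=\mu_p(A)>0$, then some $p'\in[0,1]^k$ satisfies

$$\|p'-o\|^2\ge\|p-o\|^2+1,\qquad\mu_{p'}(A)\ge\frac{\gamma^4}{4N^4}.$$

To prove the claim, put $j=|I(p)|$ and take a maximal set of points in $[-\delta/2,\delta/2]^{I(p)}$ with pairwise distances at least $2$. The balls of radius $2$ about these points cover the cube. The unit ball has volume at most $(2\pi e/j)^{j/2}$, so there are at least $(\delta\sqrt j/9)^j\ge N$ points for large $k$. Choose $N$ of them and extend them by zeros to vectors $a_1,\dots,a_N\in\mathbb R^k$. Order them so that $\langle p-o,a_t\rangle$ is nondecreasing in $t$.

Let $B$ be a uniformly random subset of $U$. Given $B$, sample independent sets $Y_1,\dots,Y_N$ as follows. Each element of row $i$ enters $Y_t$ independently, with probability $p_i+a_{t,i}$ if it is in $B$, and with probability $p_i-a_{t,i}$ otherwise. Each $Y_t$ has marginal law $\mu_p$. Since $|a_{t,i}|\le\min\{p_i,1-p_i\}/2$, the pair $(Y_t,B)$ satisfies the hypothesis of Lemma 15.

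Write $\gamma_t(B)=\Pr[Y_t\in A\mid B]$, $\tau=\gamma^2/(2N)$ and $\beta_t=\Pr[\gamma_t(B)<\tau]$. Lemma 15 gives

$$\gamma^2\beta_t^2\le\Pr[Y_t\in A\text{ and }\gamma_t(B)<\tau]\le\tau\beta_t .$$

Thus $\beta_t\le1/(2N)$. With probability at least $1/2$, the set $B$ is *good*, meaning that $\gamma_t(B)\ge\tau$ for all $t$.

Form the hybrids $H_{tu}=(Y_t\cap B)\cup(Y_u\setminus B)$. For every $x\in K^U$, the matrix $(x^{H_{tu}})_{t,u}$ has rank at most one. So the $N\times N$ matrix $(g(H_{tu}))_{t,u}$ is singular. If all $Y_t$ lie in $A$, its diagonal entries are nonzero, and hence it is not upper triangular. In that case $H_{tu}\in A$ for some $t>u$.

For good $B$, conditional independence therefore gives

$$\sum_{t>u}\Pr[H_{tu}\in A\mid B,\ Y_t\in A,\ Y_u\in A]\ge1,$$

and so $\sum_{t>u}\Pr[H_{tu}\in A\mid B]\ge\tau^2$. Averaging over $B$, we find a pair $t>u$ with

$$\Pr[H_{tu}\in A]\ge\tau^2/N^2=\gamma^4/(4N^4).$$

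The marginal law of $H_{tu}$ is $\mu_{p'}$, where $p'=p+(a_t-a_u)/2\in[0,1]^k$. This step has length at least $1$ and nonnegative inner product with $p-o$. The claim follows.

Start at $p=o$ and apply the claim as long as $|I(p)|\ge\delta k$. There are at most $k/4$ steps, because $\|p-o\|^2\le k/4$. In each step, the new value of $\mu_p(A)/(2N)^2$ is at least the fourth power of the old value. Its initial value is at least $\exp(-O(k\log k))$. At the end, therefore,

$$\mu_p(A)\ge\exp\bigl(-O(2^{k/2}k\log k)\bigr).$$

But now $|I(p)|<\delta k$. A sample from $\mu_p$ has expected distance at most $2\delta n$ from the union of the rows with $p_i>1/2$. Since $A$ avoids $\mathcal F_0$, bounded differences gives

$$\mu_p(A)\le e^{-2\delta^2n}=\exp(-2\delta^2k2^k).$$

For large $k$, the two bounds contradict each other. ∎

**Theorem 17.** For each $\alpha\in(0,1]$ there is $c>0$ such that, for infinitely many $r$ and some $n\le r\log r$, the following holds. Over any finite field with at least $r^2$ elements, an algorithm that accesses $\mathcal F$ only by evaluating an enumerator needs at least $r^{c\log\log r}$ evaluations to find an $\alpha$-approximation with probability $2/3$.

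*Proof.* Use the parameters above, for which $N=r^{\Omega(\log\log r)}$. With independent uniform coefficients from $K$, let

$$f_0=\sum_{S\in\mathcal F_0}c_Sx^S,\qquad f_1=f_0+\sum_{i=1}^rc'_ix^{Z_i}.$$

The polynomial $f_1$ enumerates a subfamily of $\mathcal F_0\cup\{Z_1,\dots,Z_r\}$. This subfamily contains all hidden sets with probability at least $1-r/|K|$.

Fix the coins of an algorithm that makes $q<N$ evaluations. Consider a transcript, with query points $X_1,\dots,X_q$ and their answers. Put $v(S)=(X_1^S,\dots,X_q^S)$, and let $W$ be the span of the vectors $v(S)$ with $S\in\mathcal F_0$.

The vector of values of $f_0$ at these fixed points is uniform on $W$. For any fixed hidden sets with all $v(Z_i)\in W$, the vector of values of $f_1$ is also uniform on $W$. For such hidden sets, the transcript has the same probability under $f_0$ and $f_1$.

The annihilator of $W$ has a basis of at most $q$ vectors. Each basis vector $y$ defines a function $S\mapsto\sum_jy_jX_j^S$ of rank at most $q$ that vanishes on $\mathcal F_0$. By Lemma 16, a uniform set $Z$ has $v(Z)\notin W$ with probability at most $q/(Nr^2)\le1/r^2$.

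Thus, for each transcript, with probability at least $1-1/r-r^22^{-n}$ over the hidden sets, all $v(Z_i)$ lie in $W$ and the output contains no hidden set. Summing over transcripts, weighted by their probabilities under $f_0$, shows that the run on $f_1$ outputs a hidden set with probability $o(1)$. It therefore finds an $\alpha$-approximation with probability $o(1)$. ∎

## 6 Conclusion

Every efficiently evaluable enumerator can be turned into an algorithm for $r$ diverse solutions, with ratio $1/2-\varepsilon$ and quasi-polynomial overhead. In this generality the ratio is optimal, polynomial overhead is impossible, and existence queries cannot replace evaluations.

Several questions remain. For $n$ polynomial in $r$ and a fixed ratio below $1/2$, the number of evaluations needed lies between $r^{\Omega(\log\log r)}$ and $r^{O(\log^2r)}$. An improvement of the depth in Theorem 9 to $O_\varepsilon(\log m)$ would narrow this gap. We also do not know whether perfect matchings admit a constant ratio in polynomial time. By Theorem 17, such an algorithm would have to use more about matchings than the existence of an enumerator. Finally, common bases of two nonlinear matroids are not covered by our method.

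## References

1. P. Ashok, S. Chatterjee, S. Nandi, S. Saurabh, P. Tiwari. From one solution to many: an oracle-based FPT framework for diverse solutions under generalized diversity measures. arXiv:2608.13033.
2. P. Austrin, I. O. Bercea, M. Goswami, N. Limaye, A. Srinivasan. Algorithms for the Diverse-k-SAT problem: the geometry of satisfying assignments. arXiv:2408.03465.
3. A. Barvinok. *A Course in Convexity*. AMS, 2002.
4. J. Baste, M. R. Fellows, L. Jaffke, T. Masařík, M. de Oliveira Oliveira, G. Philip, F. A. Rosamond. Diversity of solutions: an exploration through the lens of fixed-parameter tractability theory. *Artificial Intelligence* 303, 2022. arXiv:1903.07410.
5. A. Björklund, T. Husfeldt, P. Kaski, M. Koivisto. Narrow sieves for parameterized paths and packings. arXiv:1007.1161.
6. P. M. Camerini, G. Galbiati, F. Maffioli. Random pseudo-polynomial algorithms for exact matroid problems. *J. Algorithms* 13, 1992.
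7. K. Drabik, T. Masařík. Finding diverse solutions parameterized by cliquewidth. AAAI 2026. arXiv:2405.20931.
8. H. Edelsbrunner. The union of balls and its dual shape. *Discrete Comput. Geom.* 13, 1995.
9. E. Eiben, T. Koana, M. Wahlström. Determinantal sieving. arXiv:2304.02091.
10. F. V. Fomin, P. A. Golovach, F. Panolan, G. Philip, S. Saurabh. Diverse collections in matroids and graphs. arXiv:2101.04633.
11. X. Goaoc, J. Matoušek, P. Paták, Z. Safernová, M. Tancer. Simplifying inclusion–exclusion formulas. *Combin. Probab. Comput.* 24, 2015.
12. T. F. Gonzalez. Clustering to minimize the maximum intercluster distance. *Theoret. Comput. Sci.* 38, 1985.
13. M. Goswami, V. Livanos, P. Manurangsi, A. Merino, G. Park, A. Srinivasan. The power of sampling for finding far-apart bases in matroids. arXiv:2611.27934.
14. T. Hanaka, M. Kiyomi, Y. Kobayashi, Y. Kobayashi, S. Kumabe, K. Kurita, Y. Otachi. Frameworks to design approximation algorithms for finding diverse solutions in combinatorial problems. arXiv:2201.08940.
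15. S. Kumabe. Max-distance sparsification for diversification and clustering. arXiv:2411.02845.
16. S. Kuriki, T. Miwa, A. J. Hayter. Abstract tubes associated with perturbed polyhedra with applications to multidimensional normal probability computations. arXiv:1110.2824.
17. J. Langford, J. Shawe-Taylor. PAC-Bayes & margins. NIPS 2002.
18. L. Lovász. On determinants, matchings, and random algorithms. FCT 1979.
19. C. McDiarmid. On the method of bounded differences. *Surveys in Combinatorics*, 1989.
20. G. L. Miller, R. Peng, S. C. Xu. Parallel graph decompositions using random shifts. SPAA 2013.
21. E. Mossel, K. Oleszkiewicz, A. Sen. On reverse hypercontractivity. *Geom. Funct. Anal.* 23, 2013.
22. D. Q. Naiman, H. P. Wynn. Abstract tubes, improved inclusion-exclusion identities and inequalities and importance sampling. *Ann. Statist.* 25, 1997.
23. S. Poljak. A note on stable sets and colorings of graphs. *Comment. Math. Univ. Carolinae* 15, 1974.
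24. S. S. Ravi, D. J. Rosenkrantz, G. K. Tayi. Heuristic and special case algorithms for dispersion problems. *Oper. Res.* 42, 1994.
25. Y. Shida, G. Punzi, Y. Kobayashi, T. Uno, H. Arimura. Finding diverse strings and longest common subsequences in a graph. CPM 2024. arXiv:2405.00131.
26. R. Williams. Finding paths of length $k$ in $O^*(2^k)$ time. *Inform. Process. Lett.* 109, 2009.
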